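\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,mathrsfs,fullpage,hyperref}

\numberwithin{equation}{section}

\newcommand{\on}{\operatorname}
\newcommand{\isom}{\stackrel{\simeq}{\longrightarrow}}
\newcommand{\lto}{\longrightarrow}
\newcommand{\la}{\lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\vph}{\varphi}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bG}{{\mathbb G}}
\newcommand{\bO}{{\mathbf O}}
\newcommand{\bV}{{\mathbb V}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\sC}{{\mathscr C}}
\newcommand{\sL}{{\mathscr L}}
\newcommand{\sO}{{\mathscr O}}
\newcommand{\fF}{{\mathfrak F}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fz}{{\mathfrak z}}
\newcommand{\fgh}{\hat{\fg}}
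\newcommand{\ld}{\check}
\newcommand{\Ad}{\on{Ad}}
\newcommand{\Aut}{\on{Aut}}
\newcommand{\End}{\on{End}}
\newcommand{\Ext}{\on{Ext}}
\newcommand{\Fl}{\on{Fl}}
\newcommand{\Fun}{\on{Fun}}
\newcommand{\Gr}{\on{Gr}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\Ind}{\on{Ind}}
\newcommand{\Op}{\on{Op}}
\newcommand{\Opt}{\widetilde{\on{Op}}}
\newcommand{\Rep}{\on{Rep}}
\newcommand{\Spec}{\on{Spec}}
\newcommand{\Sym}{\on{Sym}}
\newcommand{\gr}{\on{gr}}
\newcommand{\modules}{\on{-mod}}
\newcommand{\tboxtimes}{\mathbin{\widetilde{\boxtimes}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{nthm}[thm]{Nonvanishing Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{The Feigin-Frenkel theorem from a Wronskian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Feigin-Frenkel isomorphism between the critical level center and functions on opers, including its compatibility with geometric Satake. The oper is constructed first, from the lowest weight sections of spherical $D$-modules and the nonvanishing of a Wronskian. The structure of all global sections then follows by descent. The proof uses no Wakimoto modules, screening operators or semi-infinite cohomology, and it does not assume that the center is large.
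\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{} This article proves the theorem of Feigin and Frenkel on the center at the critical level, in the strong form due to Beilinson and Drinfeld (Theorem \ref{t:ff}). We begin with the notation needed to state it.

\subsection{} Let $G$ be a simply-connected semisimple group over $\bC$ with Lie algebra $\fg$. Fix $T\subset B\subset G$, let $\fh=\on{Lie}(T)$, and let $\rho$ be the half-sum of the positive roots. Let $\ld{G}\supset\ld{B}$ be the Langlands dual group and its Borel subgroup. Put $O=\bC[[t]]$, $K=\bC((t))$ and $\cD=\Spec(O)$.

Let $\fgh$ be the Kac-Moody extension of $\fg(K)$ at the critical level, i.e., at $-\frac12$ times the Killing form. All $\fgh$-modules are discrete, with the central element acting by $1$. Let $\bV$ be the vacuum module, induced from the trivial $\fg(O)$-module, and let
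\[
\fz=\End_{\fgh}(\bV)=\bV^{G(O)}.
\]

Let $\Aut^+$ be the group ind-scheme of automorphisms of $\cD$, and let $\Aut$ be the subgroup fixing the closed point. The Lie algebra of $\Aut^+$ is topologically spanned by the $L_i=-t^{i+1}\partial_t$ for $i\geq -1$. Unless a torus is specified, \emph{weight} means eigenvalue of $L_0$. Thus $xt^j\in\fg(K)$ has weight $-j$, the weights of $\fz$ are non-negative, and $\fz_0=\bC$.

\subsection{} Let $\Fl=\ld{G}/\ld{B}$. Inside its tangent bundle $\ld{G}\times^{\ld{B}}(\ld{\fg}/\ld{\fb})$, let $\bO$ be the locus of vectors that lie in the span of the negative simple root spaces and have a non-zero component in each of them.

An \emph{oper} on $\cD$ is a $\ld{G}$-bundle with a connection and a reduction to $\ld{B}$, such that in a horizontal trivialization the reduction is a map $\cD\lto\Fl$ with velocity in $\bO$. Let $\Op$ be the scheme of opers, and let $\Opt$ be the scheme of maps $\cD\lto\Fl$ with velocity in $\bO$. The group $\ld{G}\times\Aut^+$ acts on $\Opt$. A horizontal trivialization is determined by its value at $0$, so $\Opt\lto\Op$ is the canonical $\ld{G}$-bundle, whose fiber at an oper is the fiber of that oper at $0$. For $V\in\Rep(\ld{G})$, the sections of the associated vector bundle are
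\[
\cV_{\Op}=(\Fun(\Opt)\otimes V)^{\ld{G}}.
\]

\subsection{} Let $\Gr=G(K)/G(O)$. The geometric Satake theorem \cite{mv} gives a symmetric monoidal equivalence $V\mapsto\fF_V$ from $\Rep(\ld{G})$ to the category of $G(O)$-equivariant critically twisted $D$-modules on $\Gr$. It takes the irreducible representation $V^\la$ to the intersection cohomology $D$-module of the orbit of $t^\la$. The cohomology of $\fF_V$ as an $\sO$-module is a $G(O)$-integrable $\fgh$-module, and for trivial $V$ it is $\bV$, in degree $0$.

\begin{thm}[Feigin-Frenkel, Beilinson-Drinfeld]\label{t:ff}
The algebra $\fz$ is commutative, and there is an $\Aut^+$-equivariant isomorphism $\vph:\Spec(\fz)\isom\Op$ with the following property. For $V\in\Rep(\ld{G})$ we have $H^i(\Gr,\fF_V)=0$ for $i>0$, and there are isomorphisms of $\fgh$-modules
\[
\bV\otimes_{\fz}\cV_{\Op}\isom\Ga(\Gr,\fF_V),
\]
functorial in $V$ and compatible with tensor products.
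\end{thm}

In particular, the center of the category of $\fgh$-modules acts on $\Ga(\Gr,\fF_V)$ through $\fz$, and $\Ga$ is a functor of categories over $pt/\ld{G}$.

\subsection{} The isomorphism was found in \cite{ff} using Wakimoto modules and screening operators; see also \cite{frenkel}. A recent variant \cite{dl} avoids screening operators and works in large positive characteristic too, but still rests on Wakimoto modules. Assuming the isomorphism, Beilinson and Drinfeld \cite{bd} described $\Ga(\Gr,\fF_V)$, extracted an oper from this description, and proved the compatibility with geometric Satake. Another proof of the compatibility is in \cite{wakimoto}.

The closest work to ours is that of Raskin \cite{raskin}, who turned the construction of \cite{bd} into a proof of Theorem \ref{t:ff}. He first describes $\Ga(\Gr,\fF_V)$, by an induction over the primes of $\fz$ based on a finiteness theorem for Drinfeld-Sokolov reduction. His inputs include the computation of $\gr\fz$ by Wakimoto modules, the flatness of $\bV$ over $\fz$, and results on self-extensions of $\bV$ from \cite{bd} and \cite{ft}. Wakimoto modules enter again to show that $\vph$ is an isomorphism.

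\subsection{} We use none of these results, because we take the steps in the opposite order. The $G(O)$-invariant sections of all the $\fF_V$ form a commutative algebra $A$ with a $\ld{G}$-action, and $A^{\ld{G}}=\fz$. The lowest weight section of $\fF_{V^\la}$ is a function $\ell^\la:\Spec(A)\lto V^\la$. The one substantial point is that a certain constant, a Wronskian of these functions, is non-zero.

Given this, the $\ell^\la$ define an equivariant map $\Spec(A)\lto\Opt$. Since $\Opt$ is a torsor, descent gives the description of $\Ga(\Gr,\fF_V)$ and the vanishing of higher cohomology at the same time. A computation of symbols at the point $t^\la$ then shows that $\vph$ is an isomorphism. The computation of $\gr\fz$ comes out as a consequence.

\subsection{} Several ingredients are taken from \cite{bd}: the sections $\ell^\la$ (8.1.5), the use of fusion for commutativity (5.5), the use of Pl\"ucker relations and weights to recognize an oper (3.5.8), and the Casimir argument (6.2.1). We reprove them in the form we need. The adjunction between convolution with $V$ and with $V^*$ is also central to \cite{raskin}, where its use is credited to Gaitsgory and to Beilinson and Drinfeld. Passing to the regular representation of $\ld{G}$ is a standard device, cf. \cite{ag}. Differential equations for the Hecke operators built from the $\ell^\la$ are studied in \cite{efk}. To our knowledge, the direct proof of nonvanishing, its combination with descent, and the symbol argument are new.

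\subsection{} Section \ref{s:prelim} states the results we quote, none of which depends on the Feigin-Frenkel theorem, and constructs $A$. Section \ref{s:lowest} constructs the $\ell^\la$ and formulates the Nonvanishing Theorem. Section \ref{s:opers} produces the oper and describes global sections, and Section \ref{s:main} completes the proof of Theorem \ref{t:ff}. The Nonvanishing Theorem is proved in Section \ref{s:nonvanishing}, using only Sections \ref{s:prelim} and \ref{s:lowest}.

\section{Invariant sections at the critical level}\label{s:prelim}

\subsection{} Let $d_1,\ldots,d_r$ be the degrees of the basic invariants of $\fg$. They are also those of $\ld{\fg}$, since the Weyl groups agree. For the PBW filtration we have $\gr\bV=\Sym(\fg(K)/\fg(O))$, and $\gr\fz$ is contained in $\fz^{cl}:=(\gr\bV)^{G(O)}$. We identify $\Sym(\fg)$ with $\Sym(\fg t^{-1})\subset\gr\bV$. We quote two classical facts.

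\begin{thm}\label{t:classical}
\leavevmode
\begin{enumerate}
\item \emph{(\cite{ds}; \cite{frenkel} 4.2.)} The scheme $\Op$ is affine. There are functions $u_1,\ldots,u_r$ of weights $d_1,\ldots,d_r$ such that $\Fun(\Op)$ is the polynomial algebra on the $L_{-1}^ku_i$, $k\geq 0$.
\item \emph{(\cite{bd} 2.4; \cite{frenkel} 3.4.)} If $p_1,\ldots,p_r$ are homogeneous generators of $\Sym(\fg)^G$, then $\fz^{cl}$ is the polynomial algebra on the $L_{-1}^kp_i$, $k\geq0$.
\end{enumerate}
\end{thm}

In particular, the weight spaces of $\Fun(\Op)$ and $\fz^{cl}$ have the same finite dimensions.

\subsection{} A critically twisted $D$-module is a right $D$-module tensored with the critical line bundle $\sL$. This is the square root of the determinant line bundle (\cite{bd} Section 4): writing $\Lambda=\fg(O)$ and $\Lambda'=\Ad_g\fg(O)$, the fiber of $\sL^{\otimes 2}$ at $g$ is
\begin{equation}\label{e:det}
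\det(\Lambda/\Lambda\cap\Lambda')\otimes\det(\Lambda'/\Lambda\cap\Lambda')^{-1}.
\end{equation}

The group $\Aut^+$ acts on $\Gr$ and on $\sL$, trivially on the fiber at the base point. So the $L_i$ act, through vector fields, on the cohomology of every twisted $D$-module, and they commute with all morphisms of $D$-modules. As $\Aut$ is connected and preserves the $G(O)$-orbits, this action integrates to an action of $\Aut^+$ on $H^i(\Gr,\fF_V)$.

\subsection{}\label{ss:convolution} Let $\fgh\modules^{G(O)}$ be the category of $G(O)$-integrable $\fgh$-modules, and let $\sC$ be its bounded derived category. We use the following properties of convolution (\cite{bd} Section 7; the appendix to \cite{fg}).

\begin{enumerate}
\item The monoidal category of finite-dimensional representations of $\ld{G}$ acts on $\sC$ by triangulated functors $M\mapsto V*M$, and $V*\bV=R\Ga(\Gr,\fF_V)$.
\item As a complex of vector spaces, $V*M$ is the de Rham cohomology of $\fF_V$ with coefficients in the twisted $D$-module obtained from $M$ by descent along $G(K)\lto\Gr$. So $V*-$ has bounded cohomological amplitude, and $H^i(V*-)$ commutes with filtered colimits of modules.
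\item The construction is natural with respect to automorphisms of $\cD$. So if a module $M$ is equivariant for a subgroup of $\Aut$, then this subgroup acts on $H^i(V*M)$ and on the $\Hom$ groups between such objects, functorially in $M$.
\end{enumerate}

\subsection{}\label{ss:product} Since $V*\bV$ lives in non-negative degrees, we have
\[
\cP(V):=\Ga(\Gr,\fF_V)^{G(O)}=\Hom_{\sC}(\bV,V*\bV).
\]
An element $s\in\cP(V)$ therefore gives a map $W*s:W*\bV\lto(W\otimes V)*\bV$. We write its effect on cohomology as a product:
\begin{equation}\label{e:product}
H^i(\Gr,\fF_W)\otimes\cP(V)\lto H^i(\Gr,\fF_{W\otimes V}),\qquad s'\otimes s\mapsto s'\cdot s.
\end{equation}
The product is associative, unital, natural in $V$ and $W$, and $\fgh$-linear in $s'$. It extends to infinite-dimensional representations by taking direct sums.

For $i=0$ the definition of convolution unwinds as follows. Because $s$ is invariant, $s'\tboxtimes s$ is a well-defined section of $\fF_W\tboxtimes\fF_V$ on $G(K)\times^{G(O)}\Gr$. Let $m$ be the multiplication map from this space to $\Gr$. Then $s'\cdot s$ is the image of $s'\tboxtimes s$ under the natural map from the $\sO$-module direct image along $m$ to the $D$-module direct image. In particular, the product is $\Aut^+$-equivariant. When $V$ is trivial, $a\in\fz$ acts on $s'$ by the $G(K)$-invariant differential operator on $\Gr$ that it defines.

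\begin{prop}\label{p:comm}
For $s\in\cP(V)$ and $s'\in\cP(W)$, the flip $W\otimes V\simeq V\otimes W$ takes $s'\cdot s$ to $s\cdot s'$.
\end{prop}

\begin{proof}
We recall the commutativity constraint (\cite{mv} Section 5; \cite{bd} 5.3). Consider the Grassmannian over $\bA^1$ of modifications of the trivial bundle at the two points $0$ and $z\in\bA^1$. Making the modifications in either order gives two convolution Grassmannians mapping to it. Over $z\neq0$ all three spaces equal $\Gr\times\Gr\times\bG_m$, and over $z=0$ both maps become $m$. Place $\fF_W$ at $0$ and $\fF_V$ at $z$. The direct images of the two twisted products are both the intermediate extension $\fF$ of $\fF_W\boxtimes\fF_V$ from $z\neq 0$. The commutativity constraint is the resulting identification at $z=0$. There are no signs, as all orbits have even dimension.

The critical twist does not affect this. Indeed, $\sL$ extends over the family and pulls back to $\sL\tboxtimes\sL$ on each convolution Grassmannian. These identifications are unique once normalized along the unit section, so they agree over $z\neq 0$.

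Since $s$ and $s'$ are both invariant, they define a section of each twisted product, and hence two sections of $\fF$. Over $z\neq0$ both are $s'\boxtimes s$. An intermediate extension has no sections supported at $z=0$, so the two sections are equal. Their images in $\fF/z\fF$ are $s'\cdot s$ and $s\cdot s'$.
\end{proof}

\subsection{} The regular representation $\Fun(\ld{G})$ is a commutative algebra in $\Rep(\ld{G})$ with a second, commuting, action of $\ld{G}$. Put
\[
A=\cP(\Fun(\ld{G})),\qquad R^i=H^i(\Gr,\fF_{\Fun(\ld{G})}),\qquad X=\Spec(A).
\]
By Proposition \ref{p:comm}, $A$ is a commutative algebra with an action of $\ld{G}\times\Aut^+$. By \eqref{e:product}, $R^i$ is a $\ld{G}$-equivariant $A$-module with a commuting action of $\fgh$. By the Peter-Weyl decomposition,
\begin{equation}\label{e:pw}
\cP(V)=(A\otimes V)^{\ld{G}},\qquad H^i(\Gr,\fF_V)=(R^i\otimes V)^{\ld{G}}.
\end{equation}
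Thus $\fz=A^{\ld{G}}$ is commutative, and $\cP(V)$ is the space of $\ld{G}$-equivariant maps $X\lto V$. In these terms the product is the pointwise tensor product. Evaluation $V^*\otimes V\lto\bC$ gives a pairing $\langle\ ,\ \rangle:\cP(V^*)\otimes\cP(V)\lto\fz$.

\section{Lowest weight vectors}\label{s:lowest}

\subsection{}\label{ss:order} Let $\la$ be a dominant coweight of $G$, and put $n_\la=\langle\rho,\la\rangle$. This is an integer, and $n_\mu<n_\la$ when $\mu<\la$. Let $j_\la:Y_\la\lto\Gr$ be the embedding of the orbit of $t^\la$, and let $\omega_\la$ be the canonical bundle of $Y_\la$ tensored with $\sL$. Let $\cN$ be the normal bundle of $Y_\la$. Its fiber at $t^\la$ is $\fg(K)/(\fg(O)+\Ad_{t^\la}\fg(O))$, which has weights $\geq1$.

Away from the boundary of $Y_\la$, the twisted $D$-module $j_{\la,*}\omega_\la$ is filtered by \emph{order}. A section has order $\leq k$ if it is killed by the $(k+1)$st power of the ideal of $Y_\la$. The $k$th graded piece is $\omega_\la\otimes\Sym^k\cN$. A differential operator of order $\leq k$ raises order by at most $k$, and acts on the associated graded by the image of its symbol in $\Sym^k\cN$.

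\begin{lem}\label{l:orbit}
The weights of $H^i(Y_\la,\omega_\la\otimes\Sym^k\cN)$ are $\geq k-n_\la$. The weight $-n_\la$ occurs only for $i=k=0$. There it occurs once, on a section that does not vanish at $t^\la$.
\end{lem}

\begin{proof}
For a positive root $\alpha$ put $m_\alpha=\langle\alpha,\la\rangle$. At $g=t^\la$, the two spaces in \eqref{e:det} have bases
\[
\{e_\alpha t^j\}_{0\leq j<m_\alpha}\qquad\text{and}\qquad\{e_{-\alpha}t^{-j}\}_{1\leq j\leq m_\alpha}.
\]
The first is the tangent space to $Y_\la$. So the fiber of $\omega_\la^{\otimes2}$ is the inverse of the product of the two determinants. The torus $T$ acts on it trivially, and its weight is $-\sum m_\alpha=-2n_\la$. Hence $\omega_\la$ restricts on the partial flag variety $Z=G\cdot t^\la$ to the trivial line bundle, placed in weight $-n_\la$.

The projection $p:Y_\la\lto Z$ is a bundle of affine spaces, and loop rotation fixes $Z$ pointwise. The linear coordinates on the fiber through $t^\la$ are dual to the $e_\alpha t^j$ with $1\leq j<m_\alpha$, so they have positive weights. Therefore $p_*(\omega_\la\otimes\Sym^k\cN)$ has weights $\geq k-n_\la$, and the weight $-n_\la$ part of $p_*\omega_\la$ is $\sO_Z$. We conclude because $R\Ga(Z,\sO_Z)=\bC$.
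\end{proof}

\subsection{} We pass from the orbit to its closure.

\begin{prop}\label{p:lowest}
The weights of $H^i(\Gr,\fF_{V^\la})$ are $\geq-n_\la$. The weight $-n_\la$ occurs only for $i=0$, on a single line $\bC\ell^\la$. The section $\ell^\la$ does not vanish at $t^\la$ and lies in $\cP(V^\la)$. It is killed by $L_i$ for $i>0$, so $\Aut$ preserves the line $\bC\ell^\la$.
\end{prop}

\begin{proof}
The stratification by orbits gives $R\Ga(\Gr,\fF_{V^\la})$ a finite filtration with graded pieces $R\Ga(\Gr,j_{\mu,*}j_\mu^!\fF_{V^\la})$, $\mu\leq\la$. By equivariance, the cohomologies of $j_\mu^!\fF_{V^\la}$ are sums of copies of $\omega_\mu$, and for $\mu=\la$ we get $\omega_\la$ itself. Filter by order and apply Lemma \ref{l:orbit}. The pieces with $\mu<\la$ have weights $\geq-n_\mu>-n_\la$, and the piece with $\mu=\la$ contributes the required line.

This line is killed by $t\fg(O)$ and by the $L_i$ with $i>0$, since they lower weights. It is preserved by $\fg$, which has no non-zero characters.
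\end{proof}

\subsection{} Let $\la^*$ be the highest weight of $(V^\la)^*$. Then $n_{\la^*}=n_\la$, so the pairing below has weight $0$ and is a scalar.

\begin{nthm}\label{t:nonvanishing}
For every dominant $\la$, we have $\langle\ell^{\la^*},L_{-1}^{2n_\la}\ell^\la\rangle\neq0$.
\end{nthm}

The proof is in Section \ref{s:nonvanishing}.

\begin{rem}
To explain the title, let $\ld{G}=PGL_2$ and let $V^\la$ be the adjoint representation. If $\ell^\la$ has the form $(x^2,xy,y^2)$, then the pairing is proportional to $(xy'-yx')^2$, where the prime denotes $L_{-1}$.
\end{rem}

\section{Birth of opers}\label{s:opers}

\subsection{} By the Nonvanishing Theorem applied to $\la^*$, the components of $\ell^\la:X\lto V^\la$ generate the unit ideal of $A$. So $\ell^\la$ spans a line subbundle of $V^\la\otimes\sO_X$.

The product $\ell^\la\cdot\ell^\mu\in\cP(V^\la\otimes V^\mu)$ vanishes nowhere and has weight $-n_{\la+\mu}$. The summands of $V^\la\otimes V^\mu$ other than $V^{\la+\mu}$ have smaller highest weights. So by Proposition \ref{p:lowest}, this product is a non-zero multiple of $\ell^{\la+\mu}$. These are the Pl\"ucker relations. Hence there is a unique map
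\[
b:X\lto\Fl
\]
under which the highest weight line bundle in $V^\la\otimes\sO_{\Fl}$ pulls back to the span of $\ell^\la$, for every $\la$. The map $b$ is $\ld{G}$-equivariant and $\Aut$-invariant.

\subsection{} Differentiating $b$ along the vector field $L_{-1}$ gives a section $\theta$ of $b^*T\Fl$. It is $\ld{G}$-invariant and has weight $1$.

\begin{prop}\label{p:oper}
The section $\theta$ takes values in $\bO$.
\end{prop}

\begin{proof}
For a character $\mu$ of $\ld{B}$, let $\sO_\mu$ be the pullback to $X$ of the line bundle $\ld{G}\times^{\ld{B}}\bC_\mu$. For dominant $\mu$ it is trivialized by $\ell^\mu$. Taking ratios, we see that every $\sO_\mu$ has a $\ld{G}$-invariant trivialization of weight $-\langle\rho,\mu\rangle$.

The bundle $b^*T\Fl$ has an increasing filtration whose $k$th graded piece is the sum of the $\sO_{-\gamma}$, over the roots $\gamma$ of $\ld{G}$ of height $k\geq 1$. Suppose that $\theta$ lies in the $k$th step. In our trivializations, its components in the $k$th graded piece are elements of $A^{\ld{G}}=\fz$ of weight $1-k$. So they vanish if $k>1$. Therefore $\theta$ lies in the first step, and its components $c_i$, indexed by the simple roots, lie in $\fz_0=\bC$.

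Suppose that $c_i=0$. On a non-empty open subset of $X$, lift $b$ to a map $g$ with values in $\ld{G}$. Then $\ell^\la$ is a function times $gv_\la$, where $v_\la$ is a highest weight vector. The function $\eta=g^{-1}L_{-1}(g)$ represents $\theta$, so it takes values in the maximal parabolic subalgebra $\ld{\fp}\supset\ld{\fb}$ that omits the $i$th negative simple root. Since $L_{-1}(gw)=g(L_{-1}w+\eta w)$ for any $V^\la$-valued function $w$, every $L_{-1}^k\ell^\la$ takes values in $g\cdot U(\ld{\fp})v_\la$.

Now take $\la$ regular. Then the lowest weight of $V^\la$ for the torus of $\ld{G}$ does not occur in $U(\ld{\fp})v_\la$, so this subspace pairs to zero with $v_{\la^*}$. Thus $\langle\ell^{\la^*},L_{-1}^k\ell^\la\rangle=0$ for all $k$, contrary to the Nonvanishing Theorem.
\end{proof}

\subsection{} The quotient $\Aut^+/\Aut$ is the formal disc $\on{Spf}(O)$. So the $\Aut$-invariant map $b$ determines an $\Aut^+$-equivariant map from $X$ to the scheme of arcs in $\Fl$. It sends $x$ to the arc $\gamma\cdot0\mapsto b(\gamma^{-1}x)$, $\gamma\in\Aut^+$. Up to sign, the velocity of this arc at time $t$ is the value of $\theta$ at the corresponding translate of $x$. By Proposition \ref{p:oper}, we obtain a $\ld{G}\times\Aut^+$-equivariant map
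\[
\beta:X\lto\Opt.
\]
Taking $\ld{G}$-invariant functions gives an $\Aut^+$-equivariant map $\vph:\Spec(\fz)\lto\Op$. More generally, we get equivariant maps $\beta^*:\cV_{\Op}\lto\cP(V)$, compatible with products.

\subsection{} The description of global sections is now formal.

\begin{prop}\label{p:descent}
For $V\in\Rep(\ld{G})$ we have $H^i(\Gr,\fF_V)=0$ for $i>0$, and $v\otimes s\mapsto v\cdot\beta^*(s)$ defines isomorphisms
\[
\bV\underset{\Fun(\Op)}{\otimes}\cV_{\Op}\isom\Ga(\Gr,\fF_V),\qquad
\fz\underset{\Fun(\Op)}{\otimes}\cV_{\Op}\isom\cP(V).
\]
\end{prop}

\begin{proof}
The scheme $\Opt$ is a $\ld{G}$-torsor over the affine scheme $\Op$. By descent, every $\ld{G}$-equivariant $\Fun(\Opt)$-module $R$ satisfies $R^{\ld{G}}\otimes_{\Fun(\Op)}\Fun(\Opt)\isom R$. Hence
\[
R^{\ld{G}}\otimes_{\Fun(\Op)}\cV_{\Op}\isom(R\otimes V)^{\ld{G}}.
\]
Through $\beta$, this applies to $R^i$ and to $A$. By \eqref{e:pw} for trivial $V$, we have $(R^0)^{\ld{G}}=\bV$, $(R^i)^{\ld{G}}=0$ for $i>0$, and $A^{\ld{G}}=\fz$. Now use \eqref{e:pw} for general $V$.
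\end{proof}

These isomorphisms are $\fgh$-linear in the first case, and natural in $V$. They are compatible with tensor products because \eqref{e:product} is associative and $\beta^*$ is multiplicative. Explicitly, the maps
\[
\Ga(\Gr,\fF_W)\otimes_{\Fun(\Op)}\cV_{\Op}\lto\Ga(\Gr,\fF_{W\otimes V}),\qquad s'\otimes s\mapsto s'\cdot\beta^*(s),
\]
form a natural and associative system of isomorphisms. This is the structure of a functor over $pt/\ld{G}$.

\section{Proof of the main theorem}\label{s:main}

\subsection{} It remains to show that $\vph^*:\Fun(\Op)\lto\fz$ is bijective. We do this by computing symbols.

An element $a\in\fz$ of weight $k$ has PBW degree $\leq k$. Its symbol $\bar{a}$ in degree $k$, which may be zero, lies in $\Sym^k(\fg t^{-1})^G$. This defines a homomorphism of graded algebras
\[
\fz\lto\Sym(\fg)^G,\qquad a\mapsto\bar{a}.
\]
It kills $L_{-1}\fz$, since $L_{-1}$ raises the weight without raising the PBW degree. We regard $\fh^*$ as the subspace of $\fg^*$ that vanishes on the root spaces.

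\begin{lem}\label{l:symbol}
For dominant $\la$ and $\xi\in\fh^*$, there is a linear functional $\sigma$ on $\cP(V^\la)$ such that for all $s\in\cP(V^\la)$ and $a\in\fz$,
\[
\sigma(\ell^\la)=1,\qquad\sigma(s\cdot a)=\bar{a}(\xi)\,\sigma(s),\qquad\sigma(L_{-1}s)=-\langle\xi,\la\rangle\,\sigma(s).
\]
\end{lem}

\begin{proof}
The functional $x(t)\mapsto\on{Res}\xi(x(t))\,dt$ on $\fg(K)$ kills $\fg(O)$ and is fixed by $\Ad_{t^\la}$. So it is a conormal vector $\tilde\xi$ to $Y_\la$ at $t^\la$.

Let $s$ have weight $k-n_\la$. By Lemma \ref{l:orbit}, $s$ has order $\leq k$ along $Y_\la$, since otherwise its leading term would have too small a weight. So $s$ defines a section of $\omega_\la\otimes\Sym^k\cN$. Let $\sigma(s)$ be the value of this section at $(t^\la,\tilde\xi)$, where we trivialize the fiber of $\omega_\la$ by $\ell^\la$.

We now apply the last sentence of Section \ref{ss:order}. An element $a\in\fz$ of weight $k'$ acts by an invariant differential operator of order $\leq k'$. Its symbol at $t^\la$ is $\Ad_{t^\la}\bar{a}$, whose value at $\tilde\xi$ is $\bar{a}(\xi)$. The operator $L_{-1}$ acts by a vector field. Since $(t-\varepsilon)^\la=(1-\varepsilon\la t^{-1})t^\la$ modulo $\varepsilon^2$, this vector field equals $-\la t^{-1}$ at $t^\la$. Its value at $\tilde\xi$ is $-\langle\xi,\la\rangle$.
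\end{proof}

\subsection{} Let $p_i\in\Sym^{d_i}(\fg)^G$ be the image of $\vph^*(u_i)$ under $a\mapsto\bar{a}$.

\begin{prop}\label{p:generate}
The $p_i$ generate $\Sym(\fg)^G$.
\end{prop}

\begin{proof}
Suppose that all the $p_i$ vanish at $\xi\in\fh^*$. Then the character $a\mapsto\bar{a}(\xi)$ kills every $\vph^*(L_{-1}^ku_i)$. So it kills the image of the ideal $I\subset\Fun(\Op)$ of elements of positive weight.

Fix $\la$, put $V=V^\la$, and consider the functional $\sigma\circ\beta^*$ on $\cV_{\Op}$. It is non-zero, because $\beta^*(\cV_{\Op})$ generates $\cP(V)$ over $\fz$ by Proposition \ref{p:descent}. It factors through the finite-dimensional graded space $\cV_{\Op}/I\cV_{\Op}$, so it vanishes in all large weights. But it is an eigenvector for the transpose of $L_{-1}$, with eigenvalue $-\langle\xi,\la\rangle$, and $L_{-1}$ raises weights. Hence $\langle\xi,\la\rangle=0$. As $\la$ is arbitrary, $\xi=0$.

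So the $r$ homogeneous polynomials $p_i$ have no common zero on the $r$-dimensional space $\fh^*$ except the origin. They are therefore algebraically independent. Their degrees are $d_1,\ldots,d_r$, so the algebra they generate has the same Hilbert series as $\Sym(\fg)^G$.
\end{proof}

\subsection{} By Proposition \ref{p:generate} and Theorem \ref{t:classical}(2), the $L_{-1}^kp_i$ freely generate $\fz^{cl}$. They are the PBW symbols of the elements $\vph^*(L_{-1}^ku_i)$. So the inclusions
\[
\gr(\on{Im}\vph^*)\subset\gr\fz\subset\fz^{cl}
\]
are equalities. Thus $\vph^*$ is surjective, and the weight spaces of $\fz$ have the same finite dimensions as those of $\fz^{cl}$, and hence as those of $\Fun(\Op)$. It follows that $\vph^*$ is bijective. Together with Proposition \ref{p:descent}, this proves Theorem \ref{t:ff}. \qed

\section{Proof of the Nonvanishing Theorem}\label{s:nonvanishing}

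\subsection{} Fix $\la$, and write $V=V^\la$ and $n=n_\la$. A \emph{graded module} is an object of $\fgh\modules^{G(O)}$ that is equivariant for loop rotation. We will map $\bV$ to its contragredient and show that $L_{-1}^{2n}\ell^\la$ survives. This takes two estimates on weights.

\subsection{} Let $x_a$ and $x^a$ be bases of $\fg$, dual under the Killing form. At the critical level, the Sugawara operator
\[
S_0=\sum_ax^ax_a+2\sum_a\sum_{j>0}(x^at^{-j})(x_at^j)
\]
commutes with $\fgh$. It kills the vacuum vector, and therefore all of $\bV$.

\begin{lem}\label{l:bound}
Let $M$ be a graded module with weights $\geq w$ that is killed by $S_0$. Then every $H^i(V*M)$ has weights $\geq w-n$.
\end{lem}

\begin{proof}
We use descending induction on $i$, for all $M$ at once. It can start because $V*-$ has bounded amplitude.

Filter $M$ by the submodules generated by the vectors of weight $\leq k$. Since $H^i(V*-)$ commutes with filtered colimits, it is enough to treat the successive quotients. So we may assume that $M$ is generated by its lowest weight space $U$. Then $t\fg(O)$ kills $U$, so $S_0$ acts on $U$ as the Casimir operator of $\fg$. As $U$ is a sum of finite-dimensional $\fg$-modules, it must be trivial. We get an exact sequence
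\[
0\lto M'\lto\bV\otimes U\lto M\lto0,
\]
in which $M'$ again satisfies the hypotheses. In the exact sequence
\[
H^i(V*\bV)\otimes U\lto H^i(V*M)\lto H^{i+1}(V*M'),
\]
the left term has weights $\geq w-n$ by Proposition \ref{p:lowest}, and the right term does by induction.
\end{proof}

\subsection{} Let $\bV^\vee$ be the contragredient of $\bV$. It is the graded dual of $\bV$, with $xt^j$ acting by the transpose of $-xt^{-j}$, and with $L_0$ and $L_1$ acting by the transposes of $L_0$ and $L_{-1}$. It is a graded module killed by $S_0$. The operator $L_1$ is locally nilpotent on it, so $\bV^\vee$ is equivariant for the subgroup $\exp(\bC L_1)\subset\Aut$. Since $\bV$ is induced from the trivial $\fg$-module to $\fg[t^{-1}]$, we have $\bV^\vee\simeq\Fun(G(O)/G)$ as a $G(O)$-module.

Fix $q\in\bC^\times$ that is not a root of unity, and write $q^{L_0}$ for the corresponding loop rotation.

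\begin{lem}\label{l:ext}
If $M$ is a graded module with weights $>-n$, then $q^{L_0}-q^n$ is invertible on $\Ext^j(M,\bV^\vee)$ for all $j$.
\end{lem}

\begin{proof}
Let $\Ind$ denote induction from $G(O)$-modules to $\fgh\modules^{G(O)}$. The kernel of the surjection $\Ind(M)\lto M$ also has weights $>-n$. Iterating, we resolve $M$ by modules $\Ind(U)$, where $U$ is graded with weights $>-n$. By Frobenius reciprocity, applied twice,
\[
\Ext^j(\Ind(U),\bV^\vee)=\Ext^j_{G(O)}(U,\Fun(G(O)/G))=\Ext^j_G(U,\bC).
\]
This vanishes for $j>0$. For $j=0$ it is the dual of $U^G$, which is a product of weight spaces of weights $<n$. So $\Ext^\bullet(M,\bV^\vee)$ is computed by a complex on whose terms $q^{L_0}-q^n$ is invertible.
\end{proof}

\subsection{} Let $c:\bV\lto\bV^\vee$ be the map of $\fgh$-modules that sends the vacuum vector to its dual. It commutes with $L_0$ and $L_1$. Consider the induced map
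\[
\pi:H^0(V*\bV)\lto H^0(V*\bV^\vee).
\]
The kernel and cokernel of $c$ have weights $\geq1$ and are killed by $S_0$. By Lemma \ref{l:bound}, $\pi$ is an isomorphism in weight $-n$. Hence $\pi(\ell^\la)\neq0$.

Put $s=L_{-1}^{2n}\ell^\la\in\cP(V)$. It has weight $n$. From $L_1\ell^\la=0$ and $[L_1,L_{-1}]=2L_0$ we obtain
\[
L_1^{2n}s=\prod_{j=1}^{2n}j(j-1-2n)\cdot\ell^\la,
\]
which is a non-zero multiple of $\ell^\la$. By Section \ref{ss:convolution}(3), the kernel of $\pi$ is stable under $\exp(\bC L_1)$, and so under $L_1$. Therefore $\pi(s)\neq0$. In particular, the composition
\begin{equation}\label{e:nonzero}
\bV\stackrel{s}{\lto}V*\bV\stackrel{V*c}{\lto}V*\bV^\vee
\end{equation}
is non-zero in $\sC$.

\subsection{} Since $V^*$ is dual to $V$, the functor $V^**-$ is left adjoint to $V*-$. Put $C=V^**\bV$, and let $s^\flat:C\lto\bV$ be adjoint to $s$. It is the composition of $V^**s$ with evaluation, so
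\[
s^\flat(\ell^{\la^*})=\langle\ell^{\la^*},s\rangle.
\]
The map $c\circ s^\flat\in\Hom_{\sC}(C,\bV^\vee)$ is adjoint to \eqref{e:nonzero}. So it is non-zero, and it is killed by $q^{L_0}-q^n$.

Let $N\subset H^0(C)$ be the submodule generated by $\ell^{\la^*}$. Consider the restriction maps
\[
\Hom_{\sC}(C,\bV^\vee)\lto\Hom(H^0(C),\bV^\vee)\lto\Hom(N,\bV^\vee).
\]
Their kernels are $\Hom_{\sC}(\tau^{>0}C,\bV^\vee)$ and $\Hom(H^0(C)/N,\bV^\vee)$. By Proposition \ref{p:lowest}, the modules $H^i(C)$ for $i>0$ and the module $H^0(C)/N$ have weights $>-n$. By Lemma \ref{l:ext} and d\'evissage, $q^{L_0}-q^n$ is invertible on both kernels.

It follows that $c\circ s^\flat$ has non-zero restriction to $N$. Hence $\langle\ell^{\la^*},s\rangle=s^\flat(\ell^{\la^*})\neq0$, which is the Nonvanishing Theorem. \qed

\end{document}
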